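\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}

\begin{document}
\title[Edge-based schemes for diffusion]{Stability and convergence of edge-based finite volume schemes for diffusion on arbitrary simplicial meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vertex-centered flow solvers commonly compute diffusive fluxes from the average of two reconstructed gradients and a correction along the edge. We determine which of the standard pairs of a gradient and a correction are stable on all simplicial meshes. The Green--Gauss gradient with the edge-normal correction is coercive on every mesh in two and three dimensions. So is the face-tangent (alpha-damping) scheme, provided that its damping coefficients are also used as least squares weights. Both schemes converge with first order in the energy norm. The other standard pairs can have negative eigenvalues or singular matrices on shape regular meshes, whatever the damping parameter. The two stable schemes can be only first order accurate in $L^2$, even on acute meshes. A symmetric variant with the same stencil is proved to be second order accurate.
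\end{abstract}
\maketitle

\section*{Introduction}

Edge-based finite volume methods on median dual meshes have been a standard tool of computational aerodynamics since the 1990s \cite{barth}. In these methods, the viscous flux across a dual face is often computed from gradients reconstructed at the two ends of the corresponding edge. The plain average of these gradients fails to damp oscillatory modes and is therefore corrected by the difference of the nodal values. The usual choices are the edge-normal correction \cite{cmg,hb,wms}, the face-tangent correction \cite{mm,tdn}, and multiples of the latter, known as alpha-damping \cite{n10}. They are combined with Green--Gauss or least squares gradients.

The resulting matrices are in general neither symmetric nor monotone, and it has been unclear whether these schemes are stable and convergent on general meshes. The evidence comes from Fourier analysis on regular grids and from experiments, and the schemes are regarded as nominally second order accurate \cite{dt,n10,tdn}. The recent study \cite{n26} of their iterative solution also relies on these tools. Energy estimates are available for the two-point flux without gradients, which is inconsistent on general meshes \cite{sgn,sn}. Fluxes built from element gradients form a different discretization, which reproduces the Galerkin matrix and is well understood \cite{br}. The closest rigorous result known to us is due to Bonaventura and Della Rocca \cite{bd}. They prove convergence of the cell-centered face-tangent scheme with Gauss gradients under an assumption that limits the distortion of the mesh. We know of no theorem without such an assumption, and of no convergence proof on general triangulations for the vertex-centered schemes. For the vertex-centered schemes and the Laplace operator, we:
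\begin{itemize}
\item[a)] identify two pairs of a gradient and a correction that are coercive on every simplicial mesh, and prove error estimates for them;
\item[b)] show that the remaining pairs in Table~\ref{tab} are unstable;
\item[c)] show that the stable pairs need not be second order accurate, and give a symmetric variant that is.
\end{itemize}

\begin{table}[ht]
\begin{tabular}{lcc}
\hline
gradient & edge-normal & face-tangent\\
\hline
Green--Gauss & stable if $\alpha<4/d$ & unstable\\
least squares, weights $(\text{edge length})^{-q}$ & unstable & unstable\\
least squares, damping coefficients as weights & unstable & stable if $\alpha>d/4$\\
\hline
\end{tabular}
\medskip
\caption{Here $d$ is the dimension and $\alpha$ the damping parameter, with classical value $1$. ``Stable'' holds on every simplicial mesh. ``Unstable'' means that for each $\alpha>0$ and $q\ge0$ there is a shape regular family of planar meshes with a negative eigenvalue.}\label{tab}
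\end{table}

The first stable pair is an existing scheme, without any modification. Its error estimate needs only a maximum angle condition and is thus uniform in the aspect ratio of the elements. The second requires only a change of least squares weights. For this pair we also prove convergence of the usual defect correction solver.

Section~\ref{sec:fv} describes the model problem and the edge-based fluxes. The three stable schemes are defined in Section~\ref{sec:matched} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:examples} contains the counterexamples, all of which can be checked by hand. Section~\ref{sec:concl} states what remains open.

\section{A diffusion problem and edge-based finite volume schemes}\label{sec:fv}

Given a bounded Lipschitz polytope $\Omega\subset\R^d$, $d\in\{2,3\}$, and $f\in L^2(\Omega)$, we seek $u\in H^1_0(\Omega)$ with
\begin{equation}\label{pde}
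-\Delta u=f\quad\text{in }\Omega .
\end{equation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$.

Let $\mathcal T_h$ be any conforming triangulation of $\Omega$ into nondegenerate simplices $K$ of diameter at most $h$. Let $V_h$ be the space of continuous piecewise linear functions, $V_h^0=V_h\cap H^1_0(\Omega)$, and $\varphi_i$ the basis function of the vertex $\bx_i$. Sums over $i$ include the boundary vertices, and sums over $j$ run over the neighbors of $\bx_i$. Denote by $\omega_{ij}$ the union of the simplices that contain the edge $[\bx_i,\bx_j]$, and set $\delta_{ij}v=v_j-v_i$, where $v_i=v(\bx_i)$. We define
\[
\be_{ij}=\bx_j-\bx_i,\qquad m_i=\int_\Omega\varphi_i,\qquad
\bn_{ij}=2\int_\Omega\varphi_i\nabla\varphi_j,\qquad \mu_{ij}=\frac{2|\omega_{ij}|}{d+1}.
\]
At every vertex and for all $v\in V_h$,
\begin{equation}\label{geo}
\bn_{ij}\cdot\be_{ij}=\mu_{ij}>0,\qquad \frac12\sum_j\mu_{ij}=d\,m_i,\qquad
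\frac12\sum_j\bn_{ij}\,\delta_{ij}v=\int_\Omega\varphi_i\nabla v .
\end{equation}
Indeed, $\nabla\varphi_j\cdot\be_{ij}=1$ on $\omega_{ij}$. Each simplex $K\ni\bx_i$ has $d$ edges at $\bx_i$, and on it we have $\int_K\varphi_i=|K|/(d+1)$ and $\nabla v=\sum_j\delta_{ij}v\,\nabla\varphi_j$.

The median dual cell $\mathcal C_i$ is the set on which $\varphi_i$ is the largest basis function. It satisfies $|\mathcal C_i\cap K|=\int_K\varphi_i$. If $\bx_i$ or $\bx_j$ is an interior vertex, then $\bn_{ji}=-\bn_{ij}$ by integration by parts, and $\bn_{ij}$ is the usual area vector of the dual face $\partial\mathcal C_i\cap\partial\mathcal C_j$ \cite{barth}. For $d=2$, it is then one third of the vector joining the two vertices opposite to the edge, rotated by a right angle so that $\bn_{ij}\cdot\be_{ij}>0$.

Given nodal gradients $g_iv\in\R^d$, the edge-based flux is
\begin{equation}\label{flux}
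F_{ij}(v)=\tfrac12(g_iv+g_jv)\cdot\bn_{ij}+\beta_{ij}\Big(\delta_{ij}v-\tfrac12(g_iv+g_jv)\cdot\be_{ij}\Big).
\end{equation}
The edge-normal (EN) and face-tangent (FT) damping coefficients are
\begin{equation}\label{beta}
\beta_{ij}^{\rm EN}=\alpha\,\frac{\bn_{ij}\cdot\be_{ij}}{|\be_{ij}|^2},\qquad
\beta_{ij}^{\rm FT}=\alpha\,\frac{|\bn_{ij}|^2}{\bn_{ij}\cdot\be_{ij}} .
\end{equation}
The classical schemes have $\alpha=1$. The value $\alpha=4/3$ is recommended for FT in \cite{n10}. The gradient $g_i$ is one of the following.
\begin{itemize}
\item \textbf{Green--Gauss gradient.} This is $G_iv=\frac1{2m_i}\sum_j\bn_{ij}\delta_{ij}v=\frac1{m_i}\int_\Omega\varphi_i\nabla v$.
\item \textbf{Least squares gradient.} This is the minimizer $\xi\in\R^d$ of the sum $\sum_jw_{ij}(\delta_{ij}v-\xi\cdot\be_{ij})^2$. The standard weights are $w_{ij}=|\be_{ij}|^{-q}$ with $q\ge0$, usually $q\in\{0,1,2\}$.
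\end{itemize}
Both are exact for affine functions. The finite volume method reads: Find $u_h\in V_h^0$ such that
\begin{equation}\label{fv}
-\sum_jF_{ij}(u_h)=\int_{\mathcal C_i}f\qquad\text{at all interior vertices }\bx_i .
\end{equation}

\section{Matched gradient formulations}\label{sec:matched}

Let $L_i$ be the least squares gradient with the weights $w_{ij}=\beta_{ij}$. We call it the \emph{matched} gradient and consider three schemes.
\begin{itemize}
\item[\textbf{(A)}] The flux \eqref{flux} with $g_i=G_i$, $\beta=\beta^{\rm EN}$ and $0<\alpha<4/d$.
\item[\textbf{(B)}] The flux \eqref{flux} with $g_i=L_i$, $\beta=\beta^{\rm FT}$ and $\alpha>d/4$.
\item[\textbf{(C)}] With $\beta=\beta^{\rm FT}$ and any $\alpha>0$, the flux
\[
F_{ij}(v)=\tfrac12(G_iv+G_jv)\cdot\bn_{ij}+\beta_{ij}\Big(\delta_{ij}v-\tfrac12(L_iv+L_jv)\cdot\be_{ij}\Big).
\]
\end{itemize}
Since $d\le3$, the value $\alpha=1$ is admissible in all three, and $\alpha=4/3$ is admissible in (B) and (C). The schemes are conservative and have the same stencil.

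We write $g_i$ for the gradient in the first term of the flux and $\tilde g_i$ for that in the damping term. They differ only in (C). For vectors $y=(y_j)$, $z=(z_j)$ indexed by the neighbors of $\bx_i$, put
\[
\langle y,z\rangle_i=\frac12\sum_j\beta_{ij}y_jz_j,\qquad \|y\|_i^2=\langle y,y\rangle_i,\qquad
|y|_i^2=\frac12\sum_j\mu_{ij}\frac{y_j^2}{|\be_{ij}|^2}.
\]
For $\xi\in\R^d$ and $v\in V_h$, we use the vectors
\[
\delta_iv=(\delta_{ij}v)_j,\quad E_i\xi=(\xi\cdot\be_{ij})_j,\quad
N_i\xi=(\xi\cdot\bn_{ij}/\beta_{ij})_j,\quad r_iv=\delta_iv-E_i\tilde g_iv .
\]
Let $\phi_{ij}=g_iw\cdot\bn_{ij}+\beta_{ij}(r_iw)_j$. On an edge with an interior endpoint we have $F_{ij}(w)=\frac12(\phi_{ij}-\phi_{ji})$. On the other edges, $\delta_{ij}v=0$ for $v\in V_h^0$. Summation by parts therefore gives $-\sum_iv_i\sum_jF_{ij}(w)=\frac12\sum_i\sum_j\phi_{ij}\delta_{ij}v$. Thus, for any choice of gradients, \eqref{fv} is equivalent to
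\begin{equation}\label{weak}
a_h(u_h,v)=(f,\Pi v)\qquad\forall\,v\in V_h^0,
\end{equation}
where $\Pi v=v_i$ on $\mathcal C_i$ and
\begin{equation}\label{form}
a_h=\sum_ia_i,\qquad a_i(w,v)=m_i\,g_iw\cdot G_iv+\langle r_iw,\delta_iv\rangle_i .
\end{equation}
If $\tilde g_i=L_i$, then $r_iw$ is orthogonal to the range of $E_i$ with respect to $\langle\cdot,\cdot\rangle_i$, and so
\begin{equation}\label{orth}
\langle r_iw,\delta_iv\rangle_i=\langle r_iw,r_iv\rangle_i .
\end{equation}

\begin{remark}[Related constructions]
By \eqref{orth}, scheme (C) is symmetric. Its bilinear form is a product of consistent gradients plus a penalty on residuals, a structure familiar from hybrid finite volume methods \cite{egh}. Here it is obtained with one flux per edge and no additional unknowns. Least squares weights involving face areas have been studied from the viewpoint of accuracy in \cite{syr}.
\end{remark}

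\section{Analysis of the stable schemes}\label{sec:analysis}

No regularity of the mesh is assumed in this section unless we say so. We keep track of the mesh through two numbers. The first is
\[
\kappa=1\quad\text{for EN},\qquad \kappa=\max_{i,j}\frac{|\bn_{ij}||\be_{ij}|}{\mu_{ij}}\quad\text{for FT}.
\]
The second is the largest $\sigma>0$ such that $\sum_{e\subset K}(\xi\cdot\bt_e)^2\ge\sigma^2|\xi|^2$ for all $K\in\mathcal T_h$ and $\xi\in\R^d$, where $\bt_e$ is a unit tangent of the edge $e$. A lower bound on $\sigma$ is a form of Jamet's condition \cite{jamet}. For $d=2$ it is equivalent to the maximum angle condition. On shape regular meshes, $\kappa$ and $\sigma^{-1}$ are bounded.

We begin with the geometric facts on which everything else rests.

\begin{lemma}\label{lem:geo}
For every vertex, all $\xi,\zeta\in\R^d$, $v\in V_h$ and all vectors $y$,
\begin{gather}
\langle N_i\xi,\delta_iv\rangle_i=m_i\,\xi\cdot G_iv,\qquad \langle N_i\xi,E_i\zeta\rangle_i=m_i\,\xi\cdot\zeta,\label{dual}\\
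|E_i\xi|_i^2\le d\,m_i|\xi|^2,\qquad \alpha|y|_i^2\le\|y\|_i^2\le\alpha\kappa^2|y|_i^2.\label{Ebound}
\end{gather}
For the FT coefficients and $\xi\ne0$, moreover,
\begin{equation}\label{Nbound}
\|N_i\xi\|_i^2<\frac d\alpha\,m_i|\xi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{dual} is the definition of $G_i$, and the second is its special case $v=\zeta\cdot\bx$. By \eqref{geo}, any unit vectors $\bt_j$ satisfy
\[
\frac12\sum_j\mu_{ij}(\xi\cdot\bt_j)^2\le d\,m_i|\xi|^2,
\]
with equality for $\xi\ne0$ only if all $\bt_j$ are parallel to $\xi$. The choice $\bt_j=\be_{ij}/|\be_{ij}|$ gives the first bound in \eqref{Ebound}. The second follows from \eqref{beta} and $\mu_{ij}\le|\bn_{ij}||\be_{ij}|$. For FT and $\bt_j=\bn_{ij}/|\bn_{ij}|$, the sum above equals $\alpha\|N_i\xi\|_i^2$. The vectors $\bn_{ij}$ span $\R^d$ by \eqref{dual}, so the inequality is strict.
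\end{proof}

Coercivity will be measured in the norm on $V_h^0$ given by
\begin{equation}\label{norm}
|v|_h^2=\sum_i|\delta_iv|_i^2=\frac2{d+1}\sum_{K\in\mathcal T_h}|K|\sum_{e\subset K}(\nabla v\cdot\bt_e)^2\ \ge\ \frac{2\sigma^2}{d+1}\|\nabla v\|^2 .
\end{equation}

\begin{theorem}\label{th:coer}
For each of the schemes {\rm(A)}, {\rm(B)}, {\rm(C)} there is $c_0>0$, depending only on $\alpha$ and $d$, such that on every simplicial mesh
\[
a_h(v,v)\ge c_0|v|_h^2\qquad\forall\,v\in V_h^0 .
\]
In particular, \eqref{fv} has a unique solution, and $\sum_im_iv_i^2$ is nonincreasing along solutions of the semidiscrete heat equation $m_i\dot v_i=\sum_jF_{ij}(v)$.
\end{theorem}

\begin{proof}
We show that $a_i(v,v)\ge c_0|\delta_iv|_i^2$ at each vertex.

(A) Put $X=\sqrt{m_i}\,|G_iv|$ and $Y=\|\delta_iv\|_i=\sqrt\alpha\,|\delta_iv|_i$. By \eqref{Ebound}, we have $\|E_iG_iv\|_i\le\sqrt{\alpha d}\,X$. Hence
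\[
a_i(v,v)=X^2+Y^2-\langle E_iG_iv,\delta_iv\rangle_i\ge X^2+Y^2-\sqrt{\alpha d}\,XY
\ge\Big(1-\tfrac12\sqrt{\alpha d}\Big)(X^2+Y^2).
\]

(B) Put $\xi=L_iv$, $X=\sqrt{m_i}\,|\xi|$ and $Y=\|r_iv\|_i$, so that $\delta_iv=E_i\xi+r_iv$. By \eqref{dual}, \eqref{orth} and \eqref{Nbound},
\begin{align*}
a_i(v,v)&=\langle N_i\xi,E_i\xi+r_iv\rangle_i+Y^2=X^2+\langle N_i\xi,r_iv\rangle_i+Y^2\\
&\ge X^2+Y^2-\sqrt{d/\alpha}\,XY\ge\Big(1-\tfrac12\sqrt{d/\alpha}\Big)(X^2+Y^2).
\end{align*}
The claim follows, because \eqref{Ebound} gives
\begin{equation}\label{XY}
|\delta_iv|_i\le\sqrt d\,X+Y/\sqrt\alpha .
\end{equation}

(C) In the notation of (B), we have $a_i(v,v)=m_i|G_iv|^2+Y^2$. By \eqref{dual}, $X^2=m_i\xi\cdot G_iv-\langle N_i\xi,r_iv\rangle_i$. Therefore $X\le\sqrt{m_i}\,|G_iv|+\sqrt{d/\alpha}\,Y$, and \eqref{XY} applies again.
\end{proof}

In practice, \eqref{fv} is solved by defect correction, with only the two-point part $\beta_{ij}\delta_{ij}v$ of the flux treated implicitly \cite{n26,tdn}. With $d_h(w,v)=\sum_i\langle\delta_iw,\delta_iv\rangle_i$, the iteration in $V_h^0$ is
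\begin{equation}\label{dc}
d_h(u^{k+1}-u^k,v)=(f,\Pi v)-a_h(u^k,v)\qquad\forall\,v\in V_h^0 .
\end{equation}

\begin{proposition}\label{pr:dc}
For scheme {\rm(B)} with $\alpha\ge d/2$, the iteration \eqref{dc} converges on every simplicial mesh. Its contraction factor $\rho<1$ in the norm of $d_h$ satisfies $\rho^2\le1-(2\alpha-d)/(\alpha^2d\kappa^2)$.
\end{proposition}

\begin{proof}
The errors $w=u^k-u_h$ and $w'=u^{k+1}-u_h$ are related by
\[
d_h(w',v)=d_h(w,v)-a_h(w,v)=\sum_i\langle(E_i-N_i)L_iw,\delta_iv\rangle_i .
\]
For $\xi\ne0$, Lemma~\ref{lem:geo} yields
\begin{align*}
\|(E_i-N_i)\xi\|_i^2&=\|E_i\xi\|_i^2-2m_i|\xi|^2+\|N_i\xi\|_i^2\\
&<\|E_i\xi\|_i^2-\Big(2-\frac d\alpha\Big)m_i|\xi|^2\le\Big(1-\frac{2\alpha-d}{\alpha^2d\kappa^2}\Big)\|E_i\xi\|_i^2 .
\end{align*}
The maximum of $\|(E_i-N_i)\xi\|_i/\|E_i\xi\|_i$ over all vertices and unit vectors is attained, so it is less than one and obeys the stated bound. It remains to use $\|E_iL_iw\|_i\le\|\delta_iw\|_i$ and to take $v=w'$.
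\end{proof}

We turn to consistency. From now on, $\lesssim$ hides a constant depending only on $\alpha$ and $d$. For a vector field $\mathbf z\in L^2(\Omega)^d$, let
\[
[\mathbf z]_i^2=\int_\Omega\varphi_i|\mathbf z|^2,\qquad \eta(\mathbf z)^2=\sum_i\min_{\xi\in\R^d}[\mathbf z-\xi]_i^2 .
\]
Then $\sum_i[\mathbf z]_i^2=\|\mathbf z\|^2$, and $\eta$ is a seminorm with $\eta(\mathbf z)\le\|\mathbf z\|$.

\begin{lemma}\label{lem:loc}
For the schemes {\rm(A)}, {\rm(B)}, {\rm(C)}, all $w\in V_h$ and all $\xi\in\R^d$,
\[
\|\delta_iw\|_i\lesssim\kappa[\nabla w]_i,\qquad
\sqrt{m_i}\,|g_iw-\xi|+\|r_iw\|_i\lesssim\kappa[\nabla w-\xi]_i .
\]
\end{lemma}

\begin{proof}
We have $|\delta_{ij}w|\le|\be_{ij}||\nabla w|$ on $\omega_{ij}$, whence $|\delta_iw|_i^2\le d[\nabla w]_i^2$. With \eqref{Ebound}, this is the first estimate. In the second we may take $\xi=0$, since the gradients are exact for affine functions. The Cauchy--Schwarz inequality gives $\sqrt{m_i}\,|G_iw|\le[\nabla w]_i$. For (A), we then have $\|r_iw\|_i\le\|\delta_iw\|_i+\sqrt{\alpha d}\,[\nabla w]_i$. For (B) and (C), orthogonality bounds both $\|r_iw\|_i$ and $\|E_iL_iw\|_i$ by $\|\delta_iw\|_i$. Finally, $m_i|L_iw|^2=\langle N_iL_iw,E_iL_iw\rangle_i$ and \eqref{Nbound} imply $\sqrt{m_i}\,|L_iw|\le\sqrt{d/\alpha}\,\|\delta_iw\|_i$.
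\end{proof}

We can now bound the error in the energy norm.

\begin{theorem}\label{th:H1}
Let $u$ solve \eqref{pde} and let $u_h$ be given by {\rm(A)}, {\rm(B)} or {\rm(C)}. On every simplicial mesh,
\begin{equation}\label{est}
\|\nabla(u-u_h)\|\lesssim\frac{\kappa^2}{\sigma^2}\Big(\inf_{w\in V_h^0}\|\nabla(u-w)\|+\eta(\nabla u)+h\|f\|\Big).
\end{equation}
This has the following consequences.
\begin{itemize}
\item[(i)] On a shape regular family, $u_h\to u$ in $H^1(\Omega)$ for every $f\in L^2(\Omega)$. If $u\in H^2(\Omega)$, then $\|\nabla(u-u_h)\|\le Ch\|u\|_{H^2(\Omega)}$.
\item[(ii)] For scheme {\rm(A)} and $u\in C^2(\bar\Omega)$, on every simplicial mesh,
\[
\|\nabla(u-u_h)\|\lesssim\sigma^{-3}\,h\,|\Omega|^{1/2}\|\nabla^2u\|_{L^\infty(\Omega)} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $w\in V_h^0$ and $v=w-u_h$. We use \eqref{weak}, \eqref{form}, the identity $m_iG_iv=\int_\Omega\varphi_i\nabla v$, and $(f,v)=\sum_i\int_\Omega\varphi_i\nabla u\cdot\nabla v$ to obtain
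\[
a_h(v,v)=\sum_i\Big(\int_\Omega\varphi_i(g_iw-\nabla u)\cdot\nabla v+\langle r_iw,\delta_iv\rangle_i\Big)+(f,v-\Pi v).
\]
Let $\xi_i$ minimize $[\nabla u-\xi]_i$. By Lemma~\ref{lem:loc} with $\xi=\xi_i$, the $i$-th term of the sum is
\[
\lesssim\kappa^2\big([\nabla(u-w)]_i+[\nabla u-\xi_i]_i\big)[\nabla v]_i .
\]
Moreover, $|v-\Pi v|\le h|\nabla v|$ on each simplex. We sum over $i$ and apply Theorem~\ref{th:coer} with \eqref{norm}. This bounds $\|\nabla v\|$, and \eqref{est} follows from the triangle inequality since $\kappa\ge1$ and $\sigma\lesssim1$.

For (i), the Poincar\'e inequality on vertex patches gives $\eta(\mathbf z)\le Ch\|\nabla\mathbf z\|$ for $\mathbf z\in H^1(\Omega)^d$. By density, $\eta(\mathbf z)\to0$ for every $\mathbf z\in L^2(\Omega)^d$. The claims follow from the standard approximation properties of $V_h^0$.

For (ii), let $w$ be the nodal interpolant of $u$. For each edge $e$ of $K$, the number $\nabla w\cdot\bt_e$ is the mean of $\nabla u\cdot\bt_e$ over $e$. Hence $|\nabla(u-w)\cdot\bt_e|\le h\|\nabla^2u\|_{L^\infty}$ on $K$, and so $|\nabla(u-w)|\lesssim\sigma^{-1}h\|\nabla^2u\|_{L^\infty}$. To bound $\eta(\nabla u)$, take $\xi=\nabla u(\bx_i)$ in its definition. Finally, $\kappa=1$ for (A).
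\end{proof}

For the symmetric scheme, we gain one order in $L^2$.

\begin{theorem}\label{th:L2}
Let $\Omega$ be convex and $f\in H^1(\Omega)$. On a shape regular family of meshes, the solution of scheme {\rm(C)} satisfies $\|u-u_h\|\le Ch^2\|f\|_{H^1(\Omega)}$.
\end{theorem}

\begin{proof}
By \eqref{form} and \eqref{orth}, the form $s_h(w,v)=(\nabla w,\nabla v)-a_h(w,v)$ equals
\[
s_h(w,v)=\sum_i\int_\Omega\varphi_i(\nabla w-G_iw)\cdot(\nabla v-G_iv)-\sum_i\langle r_iw,r_iv\rangle_i .
\]
The first sum is the projected gradient form of Olshanskii, B\"acker and Kuzmin \cite{obk}. They proved its symmetry and used it in a duality argument, which we follow. Since $G_iw$ minimizes $[\nabla w-\xi]_i$, Lemma~\ref{lem:loc} gives $|s_h(w,v)|\le C\eta(\nabla w)\eta(\nabla v)$.

Let $z\in H^1_0(\Omega)$ solve $-\Delta z=u-u_h$, and let $z_h$ be its nodal interpolant. By convexity, $\|z\|_{H^2}\le C\|u-u_h\|$ and $\|u\|_{H^2}\le C\|f\|$. From \eqref{weak},
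\[
\|u-u_h\|^2=(\nabla(u-u_h),\nabla(z-z_h))+(f,z_h-\Pi z_h)-s_h(u_h,z_h).
\]
The first term is at most $Ch^2\|f\|\|z\|_{H^2}$ by Theorem~\ref{th:H1}. The function $z_h-\Pi z_h$ has zero mean on each simplex. Subtracting the elementwise means of $f$, we bound the second term by $Ch^2\|\nabla f\|\|\nabla z_h\|$. For the third, we have
\[
\eta(\nabla u_h)\le\eta(\nabla u)+\|\nabla(u-u_h)\|\le Ch\|f\|,
\]
and likewise $\eta(\nabla z_h)\le Ch\|z\|_{H^2}$.
\end{proof}

\section{Test meshes and counterexamples}\label{sec:examples}

In this section $d=2$ and the meshes are doubly periodic, so that all vertices are interior. Formula \eqref{form} and the inequality of Theorem~\ref{th:coer} hold on a torus with the same proofs, and $|\cdot|_h$ is a norm modulo constants.

\begin{theorem}\label{th:neg}
Let $\alpha>0$ and $q\ge0$. For each of the four pairs marked unstable in Table~\ref{tab}, there are a periodic triangulation of the plane, a nonconstant periodic function $v$, and $\lambda<0$ such that
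\begin{equation}\label{eig}
-\sum_jF_{ij}(v)=\lambda m_iv_i\qquad\text{at all vertices}.
\end{equation}
On another periodic triangulation, \eqref{eig} has a nonconstant periodic solution with $\lambda=0$.
\end{theorem}

Scaling one of these patterns by $h=1/J$, $J\in\mathbb N$, gives a shape regular and quasi-uniform family of meshes of a fixed torus. If $\lambda<0$, the semidiscrete heat equation has a solution that grows like $\exp(|\lambda|t/h^2)$. If $\lambda=0$, the discrete Poisson problem is singular even modulo constants. The theorem is proved in Sections~\ref{ss:1}--\ref{ss:3}.

\subsection{Green--Gauss gradient with the face-tangent correction}\label{ss:1}

Fix $a,a'>0$ and $s,s'\in\R$. We place the vertices on horizontal rows with unit spacing within each row. A vertex of an even row has the six edge vectors
\[
H_\pm=(\pm1,0),\qquad U_\pm=(s\pm\tfrac12,\,a),\qquad D_\pm=(s'\pm\tfrac12,\,-a'),
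\]
and a vertex of an odd row has their negatives. All cells have area $m=(a+a')/2$, and
\[
\bn_{H_\pm}=\pm\tfrac13(a+a',\,s'-s),\quad
\bn_{U_\pm}=(\pm\tfrac a3,\,\tfrac12\mp\tfrac s3),\quad
\bn_{D_\pm}=(\pm\tfrac{a'}3,\,-\tfrac12\pm\tfrac{s'}3).
\]
Let $v$ take the values $\pm1$ at the vertices and change sign exactly along the edges of types $H_\pm$, $U_+$ and $D_+$. Such a function exists because each triangle has two of these edges. Translations and point reflections that preserve the mesh act transitively on the vertices, preserve the edge types, and map $v$ to $\pm v$. All our schemes commute with isometries. Hence \eqref{eig} holds for some $\lambda$, and $a_i(v,v)$ is independent of $i$. Summing over a period, we find $\lambda m=a_i(v,v)$.

Let $\hat g$ be the gradient reconstructed at a vertex of an even row from the differences $1$ on $H_\pm,U_+,D_+$ and $0$ on $U_-,D_-$. Then \eqref{form} gives
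\begin{equation}\label{lam}
\frac{\lambda m}2=\tfrac13\,\hat g\cdot(a+a',\,s'-s)+2\beta_H+\beta_{U_+}(1-\hat g\cdot U_+)+\beta_{D_+}(1-\hat g\cdot D_+).
\end{equation}
Suppose first that $a=a'=1$ and $s=s'=0$. Then $\hat g=(\gamma,0)$, where $\gamma=1/3$ for the Green--Gauss gradient and $\gamma=w_U/(2w_H+w_U)$ for the least squares gradients. As $0<\gamma<1$, we get $\lambda>0$ for every pair in Table~\ref{tab}. The eigenvalue $\lambda$ is continuous on the convex set of parameters $(a,a',s,s')$. Thus a negative value of $\lambda$ also yields a mesh with $\lambda=0$.

Now take the Green--Gauss gradient, the FT coefficients, $a=a'=1$ and $s=s'$. We have
\[
\hat g=(\tfrac13,0),\qquad \beta_H=\tfrac23\alpha,\qquad \beta_{U_+}=\beta_{D_+}=\tfrac\alpha6\big(1+(s-\tfrac32)^2\big),
\]
and \eqref{lam} becomes
\[
\lambda=\tfrac49+\tfrac83\alpha-\tfrac29\alpha\,(s-\tfrac52)\big(1+(s-\tfrac32)^2\big).
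\]
This is negative for large $s$. For example, let $\alpha=1$ and $s=9/2$. The vertices then form the lattice $\mathbb Z^2$, the mode is $v(x,y)=(-1)^x$, and $\lambda=-4/3$.

\subsection{Least squares gradients with the edge-normal correction}\label{ss:2}

We use the same meshes with $a=\epsilon$, $a'=2\epsilon$ and $s=0$, and write $\hat g=(\gamma,\zeta/\epsilon)$. Then $(\gamma,\zeta)$ is the least squares fit for the vectors $(\pm1,0)$, $(\pm\frac12,1)$ and $(s'\pm\frac12,-2)$. The weights $|\be_{ij}|^{-q}$ extend to positive continuous functions of $(\epsilon,s')$ near $(0,0)$, and so do the rescaled matched weights $\beta^{\rm EN}_{ij}/\epsilon$. At $(0,0)$, the normal equations are diagonal and give
\[
\zeta=\frac{w_U-2w_D}{2w_U+8w_D}.
\]
Here $w_D=w_U$ for the first family of weights and $w_D=2w_U$ for the second. Thus $\zeta=-1/10$ or $\zeta=-1/6$. Fix $s'>0$ so small that $\zeta\le-1/20$ for all small $\epsilon$. As $\epsilon\to0$, the EN coefficients are $O(\epsilon)$, while $\hat g\cdot U_+$ and $\hat g\cdot D_+$ stay bounded. By \eqref{lam},
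\[
\frac{\lambda m}2=\frac{s'\zeta}{3\epsilon}+O(\epsilon)<0 .
\]

\subsection{Standard least squares gradients with the face-tangent correction}\label{ss:3}

Let $n$ be even, $0<\epsilon<1$, and $-2=x_0<x_1<\dots<x_n<x_{n+1}=2$. We triangulate the rectangle $[-2,2]\times[0,1]$ by joining $P=(0,\epsilon)$ to its corners and to the points $(x_j,0)$. Repeated reflections in the sides extend this mesh to the plane. Let $v(P)=1$, and let $v$ be odd under each reflection. The left side of \eqref{eig} is odd as well, and therefore vanishes at the vertices on the mirror lines. All other vertices are images of $P$. Hence \eqref{eig} holds with $\lambda m_P=-\sum_jF_{Pj}(v)$, and $\lambda$ is continuous on the convex set of parameters $(\epsilon,x_1,\dots,x_n)$.

Fix nonzero $x_1,\dots,x_n$ and let $\epsilon\to0$. The gradient at $P$ is $-\hat g$, where $\hat g$ fits the difference $1$ on all edges. The normal matrix tends to an invertible diagonal matrix. So $\hat g$ stays bounded, and its first component tends to
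\[
\gamma=\frac{\sum_{j=1}^n|x_j|^{-q}x_j}{\sum_{j=1}^n|x_j|^{2-q}+c_q},
\]
where $c_q>0$ is the contribution of the corners. The gradients at the corners vanish by symmetry. Each edge from $P$ to a corner belongs to a triangle of area $1$, so its flux stays bounded.

For $1\le j\le n$, we have $v=y/\epsilon$ on the patch of $(x_j,0)$, and the gradient there is $(0,1/\epsilon)$. With $l_j=x_{j+1}-x_{j-1}$, the edge from $P$ to this vertex has
\[
\be=(x_j,-\epsilon),\qquad \bn=(0,-l_j/3),\qquad \beta=\alpha l_j/(3\epsilon).
\]
Thus $-F_{Pj}(v)=\frac{l_j}{6\epsilon}(1+\alpha-\alpha\,\hat g\cdot\be)+O(1)$, and
\begin{equation}\label{lim}
\lim_{\epsilon\to0}6\epsilon\,\lambda m_P=\sum_{j=1}^nl_j(1+\alpha-\alpha\gamma x_j).
\end{equation}

Let $0<\theta<1/4$, and take $x_1,\dots,x_{n-1}\in[\theta,2\theta]$ and $x_n=1$. For $n$ large enough, $\gamma\ge1/(3\theta)$. Since $\sum_jl_j\le8$ and $l_n\ge1$, the limit \eqref{lim} is at most $8(1+\alpha)-\alpha/(3\theta)$. This is negative if $\theta$ was chosen small enough. For the same $n$ and points $x_j$ placed symmetrically about $0$, we have $\gamma=0$ and the limit is positive. Hence $\lambda$ takes both signs, and also the value zero. This completes the proof of Theorem~\ref{th:neg}.\qed

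\begin{remark}[Right triangles]
For $q=2$, the FT scheme fails even on layered meshes of right triangles. In Section~\ref{ss:1}, take $s=s'=1/2$, $a=\epsilon$ and $a'=R\epsilon$, and let $v=1$ on even rows and $v=-1$ on odd rows. The same symmetry argument gives $\lambda m/2=\sum_\be\beta_\be(1-\hat g\cdot\be)$, where $\be$ runs over $U_\pm,D_\pm$, and $\hat g$ fits the differences $1$ on these edges and $0$ on $H_\pm$. As $\epsilon\to0$, the normal equations give $\epsilon\hat g_2\to(1-1/R)/2$ and $\hat g_1\to(R+1)^2/(8R)$. We have $\beta_{U_-}=\alpha(4+a^2)/(6a)$ and $\beta_{U_+}=\alpha(1+a^2)/(6a)$, and the same formulas with $a'$ for $D_-$ and $D_+$. Therefore
\[
\frac{\epsilon\lambda m}2\to\frac\alpha6\Big(1+\frac1R\Big)\Big(5-\frac{(R+1)^2}{8R}\Big),
\]
which is negative for $R\ge38$.
\end{remark}

\begin{remark}[Bounded domains]
Boundary conditions do not remove the instability. Suppose that quasi-uniform meshes of $\Omega$ agree on a fixed disc with a pattern having $\lambda<0$, scaled by $h$. Start the heat equation from $v$ in the disc and zero outside, and let $\bx_i$ be a vertex near the center with $v_i=1$. The solution is $\exp(tB/h^2)v$, where $\|B\|_\infty\le C$ and $B$ couples vertices at most two edges apart. Hence $(B^kv)_i=|\lambda|^k$ for $k\le k_0=\lfloor c/h\rfloor$. At $t=h^2k_0/(2eC)$, the value at $\bx_i$ differs from $\exp(|\lambda|t/h^2)$ by at most $2\sum_{k>k_0}(Ct/h^2)^k/k!\le2$. Data of size one thus grow to $\exp(c'/h)$ within a time $O(h)$.
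\end{remark}

\subsection{Acute meshes on which the order of convergence is one}\label{ss:4}

Our last example shows that (A) and (B) do not share the second order accuracy of (C).

\begin{proposition}\label{pr:sharp}
Consider scheme {\rm(A)} or {\rm(B)} with $\alpha=1$. There are a quasi-uniform family of acute triangulations of a torus and a smooth solution $u$ such that $\inf_{c\in\R}\|u-u_h-c\|\ge c_1h$ for small $h$, with $c_1>0$.
\end{proposition}

\begin{proof}
Let the torus have periods $1$ and $6\sqrt3$, and let $u=u(y)$ be smooth and nonconstant. Put $l=1/J$ and $\tau=\sqrt3\,l/2$. Let $t_k$ be the $3$-periodic sequence with $(t_0,t_1,t_2)=(1,2,3)$. The vertices are $(l(j+k/2),y_k)$, where $y_{k+1}-y_k=\tau t_k$, and each layer is divided into acute isosceles triangles with base $l$.

The solution $u_h$ exists and is unique up to a constant. By translation invariance it depends only on $y$. Let $p_k$ be its slope in the layer $(y_k,y_{k+1})$. The slanted edges of this layer have $\be=(\pm l/2,\tau t_k)$, $\bn=(\pm\tau t_k/3,l/2)$ and a common coefficient $\beta_k$. The numbers $b_k=2\beta_k\tau t_k/l$ equal $4t_k^2/(3t_k^2+1)$ for (A) and $(t_k^2+3)/4$ for (B). The gradient on row $k$ is $(0,\gamma_k)$, where
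\[
\gamma_k=\frac{\nu_{k-1}p_{k-1}+\nu_kp_k}{\nu_{k-1}+\nu_k},
\]
with $\nu_k=t_k$ for (A) and $\nu_k=t_kb_k$ for (B). Horizontal edges carry no flux. The two upward fluxes from a vertex of row $k$ add up to $l(Tp)_k$, where
\[
(Tp)_k=p_k+(b_k-1)(Qp)_k,\qquad (Qp)_k=p_k-\tfrac12(\gamma_k+\gamma_{k+1}).
\]
Since $b_k\ge1$, the matrix $T$ has nonpositive off-diagonal entries and unit row sums. Hence $\|T^{-1}\|_\infty\le1$.

The width of a dual cell on row $k$ falls linearly from $l$ to $0$ across the middle third of each adjacent layer. Thus $\int_{\mathcal C_i}u''=l(M_k-M_{k-1})$, where $M_k$ is the mean of $u'$ over the middle third of layer $k$. With $\bar y_k=(y_k+y_{k+1})/2$, the scheme \eqref{fv} gives
\[
(Tp)_k=u'(\bar y_k)+c_*+O(l^2)
\]
for a number $c_*$ independent of $k$. Let $\chi$ be the $3$-periodic solution of $(T\chi)_k=-(b_k-1)(Q\bar y)_k/\tau$. Taylor expansion and the bound on $T^{-1}$ show that
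\[
p_k=u'(\bar y_k)+\tau\chi_ku''(\bar y_k)+c_*+O(l^2).
\]
We multiply by $\tau t_k$ and sum over $k$. Periodicity gives $c_*=O(l^2)$, and then
\begin{equation}\label{exp}
u_h=u+\tau\bar\chi\,u'+\text{const}+O(l^2),\qquad \bar\chi=(\chi_0+2\chi_1+3\chi_2)/6 .
\end{equation}

It remains to check that $\bar\chi\ne0$. Since $b_0=1$, we have $\chi_0=0$. For (A), we have $b=(1,\frac{16}{13},\frac97)$ and $\nu=(1,2,3)$, and the equations for $\chi$ are
\[
48\chi_1-3\chi_2=5,\qquad -8\chi_1+153\chi_2=-10 .
\]
They give $\chi_1=\frac{49}{488}$, $\chi_2=-\frac{11}{183}$ and $\bar\chi=\frac5{1464}$. For (B), we have $b=(1,\frac74,3)$ and $\nu=(1,\frac72,9)$, and the equations are
\[
406\chi_1-81\chi_2=165,\qquad -14\chi_1+69\chi_2=-25 .
\]
They give $\chi_1=\frac{39}{112}$, $\chi_2=-\frac7{24}$ and $\bar\chi=-\frac5{168}$.
\end{proof}

The coefficient $\bar\chi$ in \eqref{exp} is small for both schemes, so the first order term could easily go unnoticed in a refinement study.

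\section{Conclusions}\label{sec:concl}

In an edge-based diffusion scheme, the gradient and the correction cannot be chosen independently. Among the standard pairs, only the Green--Gauss gradient with the edge-normal correction is stable on all simplicial meshes. The face-tangent and alpha-damping schemes acquire the same property when the damping coefficients serve as least squares weights. Both stable pairs converge on all shape regular meshes, in general with first order only. Using one gradient in each of the two terms of the flux gives a symmetric scheme of second order.

The results concern the Laplace operator and vertex-centered schemes on simplices, and the counterexamples are two-dimensional. We do not know whether the thresholds $4/d$ and $d/4$ are sharp. The full viscous stress tensor remains to be treated. So do mixed-element meshes and cell-centered schemes, where the Green--Gauss gradient need not be exact for affine functions.

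\end{document}
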